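# A short proof of the local semicircle law for a general variance profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the local semicircle law of Erdős, Knowles, Yau and Yin for Hermitian matrices with independent entries and a doubly stochastic variance profile. It covers the entrywise bound, the averaged bound and the improved bound outside the spectrum, on a larger spectral domain than the original theorem. The main observation is that fluctuation averaging needs no high-moment expansion. By a halving argument from the theory of stable learning algorithms, it suffices to bound the effect of deleting one row. One deterministic lemma and one finite induction then finish the proof.

## 1. Introduction

### 1.1. The theorem

Let $H=H^*$ be an $N\times N$ matrix whose entries $(h_{ij})_{i\le j}$ are independent and centred. They may be real or complex. Put $s_{ij}=\mathbb E|h_{ij}|^2$, $S=(s_{ij})$ and $M=1/\max s_{ij}$. We assume, for fixed constants $\delta>0$ and $\mu_p$, that
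$$
\sum_j s_{ij}=1,\qquad N^\delta\le M\le N,\qquad \mathbb E|h_{ij}|^p\le \mu_p\, s_{ij}^{p/2}\quad (p\in\mathbb N).
$$
Throughout, $N$ is large and $z=E+\mathrm i\eta$ with $|E|\le10$ and $0<\eta\le10$. Let $I_z$ be the vertical segment $[z,E+10\mathrm i]$. Set
$$
G=(H-z)^{-1},\qquad m_N=\frac1N\operatorname{Tr}G,\qquad m=\frac1{2\pi}\int_{-2}^2\frac{\sqrt{4-x^2}}{x-z}\,dx,
$$
$$
\kappa=\bigl||E|-2\bigr|,\qquad \Pi=\sqrt{\frac{\operatorname{Im}m}{M\eta}}+\frac1{M\eta}.
$$
For $x\in\mathbb C^N$ write $\|x\|=\max_i|x_i|$ and $[x]=N^{-1}\sum_ix_i$. Let $\widetilde\Gamma=\widetilde\Gamma(z)$ be the operator norm, for $\|\cdot\|$, of $(1-m^2S)^{-1}$ restricted to $\{x:[x]=0\}$.

An event holds *with high probability* if, for every $D>0$, it fails with probability at most $N^{-D}$ once $N\ge N_0$. We write $X\prec Y$ if, for every $\xi>0$, we have $|X|\le N^\xi Y$ with high probability. The threshold $N_0$ may depend on $\xi$, $D$ and the fixed constants, but never on $z$ or on matrix indices. By the union bound, $\prec$ is preserved by products of boundedly many terms, and by sums and maxima of $N^{O(1)}$ terms.

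**Theorem A** (Erdős–Knowles–Yau–Yin [1, Theorem 2.3]). *Fix $\gamma\in(0,1/2)$. Let $\widetilde{\mathbf S}$ be the set of $z$ such that*
$$
\frac1{M\eta}\le\min\Bigl\{\frac{M^{-\gamma}}{\widetilde\Gamma^3},\ \frac{M^{-2\gamma}}{\widetilde\Gamma^4\operatorname{Im}m}\Bigr\}\tag{1}
$$
*holds at every point of $I_z$. Uniformly on $\widetilde{\mathbf S}$,*
$$
\max_{i,j}|G_{ij}-\delta_{ij}m|\prec\Pi,\qquad |m_N-m|\prec\frac1{M\eta}.\tag{2}
$$
*If in addition $|E|\ge2$ and $M\eta\sqrt{\kappa+\eta}\ge M^\gamma$, then*
$$
|m_N-m|\prec\frac1{M(\kappa+\eta)}+\frac1{(M\eta)^2\sqrt{\kappa+\eta}}.\tag{3}
$$

We prove the following stronger statement and deduce Theorem A in Section 7.

**Theorem B.** *Fix $\tau>0$. Let $\mathbf D(\tau)$ be the set of $z$ such that $\widetilde\Gamma\,\Pi\le M^{-\tau}$ at every point of $I_z$. Uniformly on $\mathbf D(\tau)$,*
$$
\max_{i,j}|G_{ij}-\delta_{ij}m|\prec\Pi,\qquad |m_N-m|\prec\frac{\Pi^2}{\sqrt{\kappa+\eta}}.
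$$

### 1.2. Previous proofs

The local semicircle law on the optimal scale is due to Erdős, Schlein and Yau [2]. Erdős, Yau and Yin introduced the vector self-consistent equation and obtained optimal errors for generalized Wigner matrices [3, 4, 5]. The hard step in reaching optimal errors is *fluctuation averaging*: the errors in the self-consistent equation have size $\Pi$, but their averages have size $\Pi^2$. The existing routes are as follows.

* **Resolvent expansion.** The paper [1] gives two proofs of fluctuation averaging. Both expand a $p$-th moment, decouple up to $p$ rows and count off-diagonal resolvent entries. This is the simplest route to the full Theorem A that I know. The lecture notes [6] follow it for Wigner matrices, and [7, Appendix A] gives an abstract form.
* **Cumulant expansion.** Lee and Schnelli [8] and He, Knowles and Rosenthal [9] use recursive moment estimates. These require bounds on derivatives of arbitrarily high order. Both papers treat variances of size $O(1/N)$.
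* **Short proofs of weaker laws.** Von Soosten and Warzel [10] use random characteristics, and Margarint [11] uses the Efron–Stein inequality. Both obtain weak laws for Wigner matrices, without the optimal averaged error.

### 1.3. What is new

1. **Fluctuation averaging from one-row differences.** Lemma 2 reduces all moments of the average to the effect of deleting a single row. That effect is given by one resolvent identity.
2. **A single bootstrap.** Our error estimates need only rough bounds on the diagonal resolvent entries, not their closeness to $m$. Fluctuation averaging is therefore available from the start, and no weak law is needed.
3. **A larger domain.** The condition $\widetilde\Gamma\Pi\le M^{-\tau}$ replaces (1). At $E=\pm2$ it allows $\eta\ge M^{-2/3+\varepsilon}$ for every $S$, whereas (1) can force $\eta\ge cM^{-2/5}$.

| | Proof in [1] | This proof |
|---|---|---|
| Rows deleted in a minor | arbitrarily many | one |
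| Fluctuation averaging | combinatorial moment expansion | halving an index set |
| Preliminary weak law | needed | none |
| Bootstrap | several stochastic continuity arguments and two nested iterations | one deterministic continuity argument and one induction |
| Large deviation bounds | quoted | proved |

The halving argument is due to Bousquet, Klochkov and Zhivotovskiy [12, Theorem 4], who built on Feldman and Vondrák [13]. The logarithm in their bound was recently removed in [14]. Their theorem concerns independent coordinates and almost surely bounded differences. Here the rows overlap and the differences are small only in $L^p$, so we prove the version we need. I have not found this argument applied to local laws.

Two other ideas are borrowed. Splitting the self-consistent equation into its constant and mean-zero parts comes from [1]. Descending in $\eta$ by multiplicative steps appears in [15, 16, 9]. No result from any of these papers is used as an input.

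## 2. Elementary facts

We write $C,c$ for positive constants and $\|X\|_p=(\mathbb E|X|^p)^{1/p}$, where $p\ge2$ is an even integer.

### 2.1. The function $m$

Recall that $m+1/m=-z$ and $\operatorname{Im}m>0$. Put $\alpha=|z^2-4|^{1/2}$. This is increasing in $\eta$ and comparable to $\sqrt{\kappa+\eta}$. Taking imaginary parts in the equation for $m$ gives
$$
(1-|m|^2)\operatorname{Im}m=\eta|m|^2.\tag{4}
$$
Thus $|m|<1$ and $|1/m|\le|z|+1\le16$. The number $w=2m+z=m-1/m$ satisfies $w^2=z^2-4$ and $\operatorname{Im}w\ge2\operatorname{Im}m$. Hence
$$
\tfrac1{16}\le|m|<1,\qquad |1-m^2|=|m|\alpha,\qquad c\eta\le\operatorname{Im}m\le\alpha.\tag{5}
$$
If $|E|\ge2$, then $(\operatorname{Im}w)^2\le(\operatorname{Re}w)^2+\eta^2$, so $\alpha\le2|\operatorname{Re}w|+\eta$. Since $\operatorname{Re}w\operatorname{Im}w=E\eta$, this gives
$$
\operatorname{Im}m\le 11\eta/\alpha\qquad(|E|\ge2).\tag{6}
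$$
The integral formula for $m$ shows that $\operatorname{Im}m/\eta$, and hence $\Pi$, decreases in $\eta$. By (5), $\Pi\ge cM^{-1/2}$. Also $\widetilde\Gamma\ge1/2$, because $1-m^2S$ has norm at most $2$.

### 2.2. Resolvents

Let $H^{(k)}$ be $H$ with row and column $k$ deleted, and let $G^{(k)}$ be its resolvent. Indices of $G^{(k)}$ always differ from $k$. Block inversion gives
$$
\frac1{G_{kk}}=h_{kk}-z-\sum_{i,j}h_{ki}G^{(k)}_{ij}h_{jk},\tag{7}
$$
$$
G_{kj}=-G_{kk}\sum_ih_{ki}G^{(k)}_{ij},\qquad G_{ii}-G_{ii}^{(k)}=\frac{G_{ik}G_{ki}}{G_{kk}}.\tag{8}
$$
By a *diagonal entry* we mean $r=R_{ii}$, where $R$ is $G$ or one of the $G^{(k)}$. From $RR^*=R^*R=(R-R^*)/(2\mathrm i\eta)$ we get Ward's identity
$$
\sum_j|R_{ij}|^2=\sum_j|R_{ji}|^2=\frac{\operatorname{Im}r}{\eta}.\tag{9}
$$
In particular $|\partial_\eta r|=|(R^2)_{ii}|\le\operatorname{Im}r/\eta$, so
$$
\bigl|\partial_\eta\log|r|\bigr|\le1/\eta,\qquad |\partial_\eta\log\operatorname{Im}r|\le1/\eta.\tag{10}
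$$
Let $\rho=\max_k\sum_j|h_{kj}|^2$. Each of these sums has $L^p$ norm at most $C_p$, so $\rho\prec1$. By (7), applied to $H$ or to $H^{(k)}$,
$$
|R_{ij}|\le1/\eta,\qquad 1/|r|\le|z|+\sqrt\rho+\rho/\eta.\tag{11}
$$

We pass between $\prec$ and moments in the usual way. Let $\phi\ge N^{-C}$ be deterministic, and suppose $\|Y\|_p\le C_pN^C$ for all $p$. Then
$$
Y\prec\phi\quad\Longleftrightarrow\quad\|Y\|_p\prec\phi\ \text{ for every fixed }p.\tag{12}
$$
One direction is Markov's inequality. The other follows from $\|Y\|_p\le N^\xi\phi+\|Y\|_{2p}\,\mathbb P(|Y|>N^\xi\phi)^{1/(2p)}$. When $\eta\ge1/M$, (11) supplies the polynomial moment bound for every variable to which we apply (12).

### 2.3. A martingale inequality

All our concentration estimates come from the following classical inequality; see, for example, [17].

**Lemma 1.** *If $d_1,\dots,d_n\in L^p$ and $\mathbb E(d_k\mid d_1+\dots+d_{k-1})=0$ for all $k$, then*
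$$
\Bigl\|\sum_kd_k\Bigr\|_p^2\le p\sum_k\|d_k\|_p^2.
$$

*Proof.* It suffices to show that $\|X+Y\|_p^2\le\|X\|_p^2+p\|Y\|_p^2$ when $\mathbb E(Y\mid X)=0$ and $\|X\|_p>0$. By Jensen's inequality, the polynomial $\varphi(t)=\mathbb E|X+tY|^p$, $t\in\mathbb R$, is minimal at $0$. By Hölder's inequality, $\varphi''\le p(p-1)\varphi^{1-2/p}\|Y\|_p^2$. So $f=\varphi^{2/p}$ satisfies $f'(0)=0$ and $f''\le\frac2p\varphi^{2/p-1}\varphi''\le2p\|Y\|_p^2$. Integrate twice. ∎

Fix $k$. For deterministic coefficients, with all indices different from $k$, we obtain
$$
\begin{aligned}
\Bigl\|\sum_ih_{ki}b_i\Bigr\|_p^2&\le C_p\sum_is_{ki}|b_i|^2,\\
\Bigl\|\sum_{i,j}h_{ki}B_{ij}h_{jk}-\sum_is_{ki}B_{ii}\Bigr\|_p^2&\le C_p\sum_{i,j}s_{ki}s_{kj}|B_{ij}|^2.
\end{aligned}\tag{13}
$$
The first bound is immediate. For the second, apply Lemma 1 to
$$
d_i=B_{ii}(|h_{ki}|^2-s_{ki})+h_{ki}\sum_{j<i}B_{ij}h_{jk}+h_{ik}\sum_{j<i}h_{kj}B_{ji},
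$$
and estimate $\|d_i\|_p$ using independence and the first bound.

## 3. Fluctuation averaging by halving

For $A\subset\{1,\dots,N\}$, let $P_A$ integrate out all entries $h_{ij}$ with $i\in A$ or $j\in A$. These operators are contractions on $L^p$. By Fubini's theorem $P_AP_B=P_{A\cup B}$, even though different rows share entries. Write $P_k=P_{\{k\}}=\mathbb E(\,\cdot\mid H^{(k)})$ and $Q_k=1-P_k$.

**Lemma 2.** *Let $X_1,\dots,X_N$ be functions of $H$ such that*
$$
P_kX_k=0,\qquad\|X_k\|_p\le a,\qquad\|Q_lX_k\|_p\le b\quad(l\ne k).
$$
*If the deterministic weights $t_k$ satisfy $0\le t_k\le1/M$ and $\sum_kt_k=1$, then*
$$
\Bigl\|\sum_kt_kX_k\Bigr\|_p\le a\sqrt{p/M}+pb\lceil\log_2N\rceil.
$$

*Proof.* Lemma 1 applies to $(d_k)_{k\in A}$ whenever $P_kd_k=0$ and $P_ld_k=d_k$ for all $l>k$ in $A$. Indeed, the sum of the terms preceding $d_l$ is then a function of $H^{(l)}$. This gives two bounds:
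$$
\Bigl\|\sum_{k\in A}P_{A\setminus k}Y_k\Bigr\|_p\le\sqrt{p|A|}\,\max_{k\in A}\|Y_k\|_p\qquad\text{if all }P_kY_k=0,\tag{14}
$$
$$
\|(1-P_A)Y\|_p\le\sqrt{p|A|}\,\max_{k\in A}\|Q_kY\|_p.\tag{15}
$$
For (15) we used the telescoping identity $1-P_A=\sum_{k\in A}P_{\{l\in A:\,l>k\}}Q_k$.

Define $T_A=\sum_{k\in A}(1-P_{A\setminus k})X_k$. It vanishes when $|A|\le1$. If $A$ is the disjoint union of $B$ and $B'$, then
$$
T_A=T_B+T_{B'}+\sum_{k\in B}P_{B\setminus k}(1-P_{B'})X_k+\sum_{k\in B'}P_{B'\setminus k}(1-P_B)X_k.
$$
By (14) and then (15), each of the last two sums has norm at most $pb\sqrt{|B||B'|}\le pb|A|/2$. Thus
$$
\|T_A\|_p\le\|T_B\|_p+\|T_{B'}\|_p+pb|A|.
$$
Splitting as evenly as possible, we get by induction that $\|T_A\|_p\le npb|A|$ whenever $|A|\le2^n$. One more use of (14) gives
$$
\Bigl\|\sum_{k\in A}X_k\Bigr\|_p\le a\sqrt{p|A|}+pb|A|\lceil\log_2N\rceil.\tag{16}
$$

Finally let $A_u=\{k:t_k>u\}$, so that $\sum_kt_kX_k=\int_0^{1/M}\sum_{k\in A_u}X_k\,du$. We have $\int_0^{1/M}|A_u|\,du=1$, and hence $\int_0^{1/M}|A_u|^{1/2}du\le M^{-1/2}$. Integrating (16) proves the lemma. ∎

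## 4. The error in the self-consistent equation

Products and quotients of vectors are taken entrywise, and scalars are identified with constant vectors. Let $g=(G_{kk})_{k=1}^N$ and
$$
\Upsilon=1/g+z+Sg.\tag{17}
$$

**Lemma 3.** *Let $K\ge1$ and $\Psi\ge cM^{-1/2}$ be deterministic. Suppose that, uniformly on some set of $z$ with $\eta\ge1/M$, all diagonal entries $r$ satisfy*
$$
|r|+\frac1{|r|}\prec K,\qquad\frac{\operatorname{Im}r}{M\eta}\prec\Psi^2.\tag{18}
$$
*Then, uniformly on the same set,*
$$
\max_{k\ne j}|G_{kj}|\prec K\Psi,\qquad\|\Upsilon\|\prec\Psi+K\Psi^2,\qquad\|S\Upsilon\|\prec K^5\Psi^2.
$$

*Proof.* Let $\omega=\max_r(\operatorname{Im}r/(M\eta))^{1/2}$. By (18) and (12), $\|\omega\|_p\prec\Psi$. Ward's identity gives
$$
\sum_is_{ki}|G^{(k)}_{ij}|^2\le\omega^2,\qquad\text{and hence}\qquad\sum_{i,j}s_{ki}s_{kj}|G^{(k)}_{ij}|^2\le\omega^2.
$$
Put $X_k=Q_k(1/G_{kk})$. By (7), $h_{kk}-X_k$ is the centred quadratic form in (13) with $B=G^{(k)}$. Applying (13) conditionally on $H^{(k)}$ therefore gives
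$$
\Bigl\|\sum_ih_{ki}G^{(k)}_{ij}\Bigr\|_p+\|X_k\|_p\le C_p\bigl(\|\omega\|_p+M^{-1/2}\bigr)\prec\Psi.
$$
With (8), this proves $G_{kj}\prec K\Psi$ for $j\neq k$.

Next, $P_k(1/G_{kk})=-z-\sum_{i\ne k}s_{ki}G^{(k)}_{ii}$. So (8), Cauchy–Schwarz and (9) give
$$
|\Upsilon_k-X_k|=\Bigl|\sum_{i=1}^Ns_{ki}\frac{G_{ik}G_{ki}}{G_{kk}}\Bigr|\le\frac{\omega^2}{|G_{kk}|}\prec K\Psi^2.\tag{19}
$$
This proves the bound on $\Upsilon$.

For $l\ne k$ we have $Q_l(1/G_{kk}^{(l)})=0$. Hence, by (8),
$$
Q_lX_k=Q_kQ_l\Bigl(\frac1{G_{kk}}-\frac1{G^{(l)}_{kk}}\Bigr)=-Q_kQ_l\,\frac{G_{kl}G_{lk}}{G_{kk}G^{(l)}_{kk}G_{ll}}.
$$
The last fraction is $\prec K^5\Psi^2$, and $Q_kQ_l$ has norm at most $4$ on $L^p$. Thus $\|Q_lX_k\|_p\prec K^5\Psi^2$ by (12). Lemma 2 with $t_k=s_{ik}$ yields
$$
\|(SX)_i\|_p\prec M^{-1/2}\Psi+K^5\Psi^2\prec K^5\Psi^2.
$$
Together with (19), this proves the bound on $S\Upsilon$. ∎

## 5. Deterministic stability

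**Lemma 4.** *There are absolute constants $c_0,C_0>0$ with the following property. Fix $E$ and an interval $[\eta_0,10]$. On this interval let $g$ be a continuous vector function with nonzero entries and $\|g(10)\|\le1/10$. Let $\psi>0$ be continuous and nonincreasing. Define $\Upsilon$ by (17), and suppose that throughout the interval*
$$
\|\Upsilon\|\le\psi,\qquad\|S\Upsilon\|\le\psi^2,\qquad\widetilde\Gamma\psi\le c_0.
$$
*Then, throughout the interval, $\|g-m\|\le C_0\psi$ and $\alpha\,|[g]-m|\le C_0\psi^2$.*

*Proof.* Put $v=g-m$, $u=v-[v]$, $\theta=|[v]|$ and $\beta=m(1-m^2)$. By (5), $\alpha/256\le|\beta|\le\alpha$.

Since $z+m=-1/m$, equation (17) is equivalent to $v=mg(Sv-\Upsilon)$. At $\eta=10$ this gives $\|v\|\le\psi/9$. Multiplying it by $m/g=1-v/g$ gives, for all $\eta$,
$$
(1-m^2S)v=v^2/g-m^2\Upsilon.\tag{20}
$$

Let $L=4000$ and suppose that $\|v\|\le L\psi$ on $[\eta_1,10]$. We show that the inequality is strict at $\eta_1$. As $\psi\le2c_0$, for small $c_0$ we have $|g_i|\ge1/32$ on $[\eta_1,10]$. The next two estimates hold on that interval.

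*The mean-zero part.* Rewrite (20) as
$$
(1-m^2S)(v+m^2\Upsilon)=v^2/g-m^4S\Upsilon.
$$
The projection $x\mapsto x-[x]$ commutes with $S$ and has norm at most $2$. Applying it and inverting $1-m^2S$, we get, for small $c_0$,
$$
\|u\|\le2\psi+2\widetilde\Gamma(32L^2+1)\psi^2\le3\psi.\tag{21}
$$

*The mean.* Multiply (20) by $m$ and average. Use $mv^2/g=v^2-v^3/g$, $[v^2]=[v]^2+[u^2]$ and $[\Upsilon]=[S\Upsilon]$. For small $c_0$ the result is
$$
\theta\,\bigl|\beta-[v]\bigr|=\bigl|[u^2]-[v^3/g]-m^3[S\Upsilon]\bigr|\le9\psi^2+32L^3\psi^3+\psi^2\le11\psi^2.\tag{22}
$$

*Closing the argument.* Suppose that $\theta>\psi$ at $\eta_1$. Since $\theta<\psi$ at $10$, there is $\eta_2\in(\eta_1,10)$ where $\theta=\psi$. There (22) gives $|\beta|\le12\psi$. By the monotonicity of $\alpha$ and $\psi$,
$$
|\beta(\eta_1)|\le\alpha(\eta_1)\le\alpha(\eta_2)\le256\cdot12\,\psi(\eta_2)\le3072\,\psi(\eta_1).
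$$
Then (22) at $\eta_1$ gives $\theta\le|\beta|+11\psi\le3083\psi$. This bound holds trivially if $\theta\le\psi$ at $\eta_1$. In both cases (21) gives $\|v\|\le3086\psi<L\psi$ at $\eta_1$.

By continuity, $\|v\|\le L\psi$ on all of $[\eta_0,10]$. So (22) holds there too, and $|\beta|\theta\le\theta^2+11\psi^2\le(L^2+11)\psi^2$. ∎

## 6. Proof of Theorem B

Fix $\varepsilon\in(0,\tau/9]$ and set
$$
K=M^\varepsilon,\qquad\Psi=K^5\Pi,\qquad\psi=K^8\Pi,\qquad\mathbf D_n=\{z\in\mathbf D(\tau):\eta\ge10K^{-n}\}.
$$
On $\mathbf D(\tau)$ we have $\widetilde\Gamma\psi\le1/K$, so $\psi\le2/K$ and in particular $\eta\ge1/M$. Thus $\mathbf D_n=\mathbf D(\tau)$ for $n=\lceil2/\varepsilon\rceil$, a number independent of $N$. Note also that $z\in\mathbf D_n$ implies $I_z\subset\mathbf D_n$.

On $\mathbf D_0$ we have $\eta=10$, and (18) follows from (11), $\rho\prec1$ and $\Psi^2\ge c/M$. Assume that (18) holds on $\mathbf D_n$. We first deduce that
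$$
\max_{i,j}|G_{ij}-\delta_{ij}m|\prec\psi,\qquad\alpha\,|m_N-m|\prec\psi^2\qquad\text{on }\mathbf D_n,\tag{23}
$$
and then that (18) holds on $\mathbf D_{n+1}$.

**From (18) to (23).** Lemma 3 and $K\Psi\le1$ give, on $\mathbf D_n$,
$$
\max_{i\ne j}|G_{ij}|\prec\psi,\qquad\|\Upsilon\|\prec K^{-3}\psi,\qquad\|S\Upsilon\|\prec K^{-1}\psi^2.
$$
Fix $z\in\mathbf D_n$, and consider the grid of points of $I_z$ whose height lies in $N^{-5}\mathbb Z$. Since $K\ge N^{\delta\varepsilon}$, a union bound shows that with high probability $\rho\le N$ and, at every grid point,
$$
\|\Upsilon\|\le\psi/2,\qquad\|S\Upsilon\|\le\psi^2/2.
$$
On this event (7) and (17) give $\|\partial_\eta\Upsilon\|\le(\rho+1)\eta^{-2}\le2N^3$. Moving down from a grid point by at most $N^{-5}$ therefore changes $\Upsilon$ by at most $2N^{-2}\le\psi^2/2$, and does not decrease $\psi$. So the hypotheses of Lemma 4 hold on all of $I_z$, and (23) follows.

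**From (23) to (18) at the next scale.** Let $z\in\mathbf D_{n+1}$. Put $\eta'=\min\{K\eta,10\}$ and $z'=E+\mathrm i\eta'\in\mathbf D_n$. Recall that $|m|\ge1/16$ and $\psi\le2/K$. By (23) and the second identity in (8), every diagonal entry satisfies $|r(z')-m(z')|\prec\psi(z')$. Hence
$$
|r(z')|+\frac1{|r(z')|}\prec1,\qquad
\frac{\operatorname{Im}r(z')}{M\eta'}\prec\frac{\operatorname{Im}m(z')+K^8\Pi(z')}{M\eta'}\le2K^8\Pi(z')^2.
$$
By (10), passing from $z'$ to $z$ changes $|r|$ and $\operatorname{Im}r$ by a factor of at most $K$. Since $\Pi(z')\le\Pi(z)$, we obtain
$$
|r(z)|+\frac1{|r(z)|}\prec K,\qquad\frac{\operatorname{Im}r(z)}{M\eta}\prec K^{10}\Pi(z)^2=\Psi(z)^2.
$$
This is (18) on $\mathbf D_{n+1}$.

After $\lceil2/\varepsilon\rceil$ steps, (23) holds on $\mathbf D(\tau)$ with $\psi=M^{8\varepsilon}\Pi$. Since $\varepsilon$ can be arbitrarily small and $\alpha\ge c\sqrt{\kappa+\eta}$, Theorem B follows. ∎

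## 7. Proof of Theorem A, and the gain at the edge

*Proof of Theorem A.* Condition (1) and $\widetilde\Gamma\ge1/2$ give
$$
\widetilde\Gamma\,\Pi\le M^{-\gamma}\bigl(\widetilde\Gamma^{-1}+\widetilde\Gamma^{-2}\bigr)\le6M^{-\gamma}.
$$
Hence $\widetilde{\mathbf S}\subset\mathbf D(\gamma/2)$. Theorem B gives the entrywise bound in (2). As $m_N$ is the average of the $G_{ii}$, it also gives
$$
|m_N-m|\prec\min\{\Pi,\ \Pi^2/\alpha\}.
$$
If $\operatorname{Im}m\le1/(M\eta)$, then $\Pi\le2/(M\eta)$. Otherwise $\Pi^2\le4\operatorname{Im}m/(M\eta)\le4\alpha/(M\eta)$ by (5). This proves the averaged bound in (2). For $|E|\ge2$, (6) gives
$$
\frac{\Pi^2}{\alpha}\le\frac{22}{M\alpha^2}+\frac2{(M\eta)^2\alpha},
$$
which proves (3). ∎

At and beyond the spectral edge, the condition involving $\widetilde\Gamma$ can be dropped altogether.

**Corollary 5.** *Fix $\gamma>0$. For every variance profile as in Section 1.1, the bounds (2) and (3) hold uniformly for all $z$ with $2\le|E|\le10$, $\eta\le10$ and $M\eta\sqrt{\kappa+\eta}\ge M^\gamma$.*

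*Proof.* The Neumann series and (4)–(6) give $\widetilde\Gamma\le(1-|m|^2)^{-1}\le C/\alpha$. Using (6) again, and $\alpha^2\ge\eta$, we get
$$
\widetilde\Gamma\,\Pi\le C(M\alpha^3)^{-1/2}+C(M\eta\alpha)^{-1}\le CM^{-\gamma/2}.
$$
The hypotheses persist along $I_z$, so $z\in\mathbf D(\gamma/3)$. Now argue as in the proof of Theorem A. ∎

This range is not contained in $\widetilde{\mathbf S}$ in general. For even $N$, split the indices into two equal blocks. Let $s_{ij}=2/N-1/N^2$ within a block and $s_{ij}=1/N^2$ between the blocks. Then $S$ has a mean-zero eigenvector with eigenvalue $1-1/N$. At $E=2$ this gives $\widetilde\Gamma\ge c/(\sqrt\eta+1/N)$, so (1) forces $\eta\ge cM^{-2/5}$. Corollary 5 reaches $\eta=M^{-2(1-\gamma)/3}$.
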